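# A short proof of Maurischat's criterion for infinitesimal iterative differential Galois groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurischat determined which infinitesimal group schemes are Galois group schemes over a given iterative differential field. His proof enlarges the constants, constructs an auxiliary Picard–Vessiot extension, applies the Galois correspondence for non-reduced group schemes, and descends. We give a proof by linear algebra that uses none of these steps. The regular representation of the group gives a constant cocycle, and a fundamental solution matrix is obtained by selecting rows from the coefficients of this cocycle. The proof needs neither non-degeneracy of the derivation nor finiteness of the degree of imperfection.

## 1. Introduction

### 1.1. Definitions

We follow [M2]. Rings are commutative with unit, $T=(T_1,\dots,T_m)$, and the indices of $\theta$ are multi-indices in $\mathbb N^m$.

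An *ID-ring* is a ring $R$ with a ring homomorphism $\theta=\sum_k\theta^{(k)}T^k\colon R\to R[[T]]$ such that
$$\theta^{(0)}=\mathrm{id},\qquad \theta^{(i)}\theta^{(j)}=\binom{i+j}{i}\theta^{(i+j)}.$$
Its ring of *constants* is $C_R=\{r:\theta(r)=r\}$. It is *ID-simple* if it has no proper nonzero ideal stable under all $\theta^{(k)}$. Tensor products are ID-rings by the Leibniz rule. Maps are applied to matrices entrywise.

Throughout, $F$ is an ID-field of characteristic $p>0$ and $K=C_F$. Its iterative derivation is *non-degenerate* if the $m$ derivations $\theta^{(k)}$ with $|k|=1$ are linearly independent over $F$.

A *PPV-ring* (pseudo Picard–Vessiot ring) over $F$ is an ID-simple ID-ring $R\supseteq F$ with $C_R=K$ such that
$$R=F[Y,Y^{-1}],\qquad Y\in \mathrm{GL}_n(R),\qquad \theta^{(k)}(Y)=A_kY\ \text{ with }A_k\in M_n(F)\text{ for all }k.$$
The compatibility conditions imposed on the $A_k$ in [M2] are then automatic: apply $\theta^{(l)}$ to the last equation and cancel $Y$. A *PPV-extension* is the fraction field of a PPV-ring.

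The *Galois group scheme* $\mathrm{Gal}(R/F)$ sends a $K$-algebra $B$, with trivial $\theta$, to the group of ID-automorphisms of $R\otimes_KB$ over $F\otimes_KB$. A group scheme is *realisable over $F$* if it is isomorphic to some $\mathrm{Gal}(R/F)$.

Fix $\ell\ge0$, and put $q=p^\ell$ and $I=\{0,\dots,q-1\}^m$. A finite group scheme $G$ over $K$ is *infinitesimal of height $\le\ell$* if $h^q=0$ for every $h$ in the augmentation ideal of $K[G]$. Define
$$F_\ell=\{f\in F:\theta^{(j)}(f)=0\text{ for }0\ne j\in I\},\qquad F_{[\ell]}=(F_\ell)^{1/q}.$$
The formula $\theta(x)=\theta(x^q)^{1/q}$ makes $F_{[\ell]}$ an ID-field extension of $F$. If $K$ is perfect, its field of constants is $K$.

Let $L\supseteq F$ be an ID-simple ID-ring with constants $K$. For $z=\sum a\otimes b\in L\otimes_FL$ put
$$z_{12}=\sum a\otimes b\otimes1,\quad z_{13}=\sum a\otimes1\otimes b,\quad z_{23}=\sum1\otimes a\otimes b,\quad \mu(z)=\sum ab.$$
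A *Hopf subalgebra* of $C_{L\otimes_FL}$ is a $K$-subalgebra $H$ with a Hopf algebra structure whose comultiplication $\Delta h=\sum h'\otimes h''$ satisfies
$$h_{13}=\sum h'_{12}\,h''_{23}.\tag{1}$$
Under the identification $(L\otimes_FL)\otimes_L(L\otimes_FL)=L\otimes_FL\otimes_FL$, this says that $\Delta$ is induced by $a\otimes b\mapsto(a\otimes1)\otimes(1\otimes b)$, as in [M2].

For $K$ perfect and $L=F_{[\ell]}$, let $\tilde C_\ell$ be the largest Hopf subalgebra. The routine checks that $F_{[\ell]}$ and $\tilde C_\ell$ are well defined are in the appendix. As usual, $G$ is a *factor group* of $\operatorname{Spec}H$ if $K[G]$ embeds in $H$ as a Hopf algebra.

### 1.2. The results

**Theorem** ([M2, Theorem 4.5]). *Let $K$ be perfect. An infinitesimal group scheme of height $\le\ell$ is realisable over $F$ if and only if it is a factor group of $\operatorname{Spec}\tilde C_\ell$.*

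**Corollary** ([M2, Corollaries 4.3 and 4.6]). *Let $K$ be perfect, let $\theta$ be non-degenerate on $F$, and suppose that $F_1=F^p$. Let $E/F$ be a PPV-extension. Then $E_{[\ell]}/E$ is a PPV-extension. An infinitesimal group scheme of height $\le\ell$ is realisable over $E$ if and only if it is a factor group of $\mathrm{Gal}(E_{[\ell]}/E)$.*

### 1.3. Previous work

Both statements are due to Maurischat. The substantial part of the Theorem is the "if" direction. The only proof I know of is the one in [M2], which has four steps.

1. Embed $F_{[\ell]}$ in a PPV-extension of $FK'$, for some finite extension $K'/K$. This uses a maximal ID-ideal in a universal solution ring, and the finiteness over $K$ of the constants of the quotient.
2. Apply the Galois correspondence for possibly non-reduced group schemes, including its assertions on normal subgroups and quotients [M1, Theorem 11.5].
3. Descend the resulting field and its group from $K'$ to $K$.
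4. Apply the criterion that an ID-simple torsor without new constants is a PPV-ring [M1, Proposition 10.12].

Step 1 rests on [M2, Proposition 4.4], which concerns finite extensions. Since $F_{[\ell]}/F$ can be infinite (see §5), that case needs a further reduction. The later account [M3, Theorem 3.3] states the Theorem for $m=1$ with the added hypothesis that $F$ has finite degree of imperfection, and refers to [M2] for the proof.

In the Hopf-algebraic theory of Takeuchi, Amano and Masuoka [T, AMT], Hopf subalgebras correspond to Picard–Vessiot subextensions; see [A, Proposition 3.5.8], and [M4] for a categorical version. These results assume that the ambient extension is Picard–Vessiot, which $F_{[\ell]}/F$ need not be. They provide alternatives to step 2.

### 1.4. What is new

The contribution is the proof. Proposition 3 replaces all four steps by one matrix computation inside $F_{[\ell]}$, over the original constants. It produces a fundamental solution matrix and its equation explicitly. It applies to every finite group scheme and every algebraic ID-extension without new constants, whether finite or infinite. In particular, the Theorem is proved without non-degeneracy and with no condition on the degree of imperfection.

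The only Picard–Vessiot theory used is the description of the Galois group scheme in Lemma 2. This description is standard and is also the starting point of [M2]. We include its proof, so that no argument below depends on a cited result.

Selecting rows is a form of the classical proof of Hilbert's Theorem 90 for $\mathrm{GL}_n$ and of descent for vector spaces; compare [S, Chapter X, §1]. Hilbert 90 is a familiar source of fundamental matrices, and [M1, Proposition 10.12] uses it once a torsor has been constructed. Our point is that it can be applied at the very start, when only the Hopf algebra is given. It then constructs the extension as well.

## 2. Two standard lemmas

For these lemmas compare [T] and [M1, §10].

**Lemma 1.** *Let $R\subseteq S$ be ID-rings, with $R$ ID-simple and $C_R=K$. Then the multiplication map $R\otimes_KC_S\to S$ is injective.*

*Proof.* Otherwise take a shortest nontrivial relation $\sum_{i=1}^sr_ic_i=0$ with $r_i\in R$ and with $c_i\in C_S$ linearly independent over $K$. The first coefficients of all $R$-linear relations among $c_1,\dots,c_s$ form a nonzero ID-ideal of $R$, so we may assume $r_1=1$. Applying $\theta^{(k)}$ with $k\ne0$ gives a shorter relation, which must be trivial. Thus all $r_i$ lie in $K$, a contradiction. ∎

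**Lemma 2.** *Let $R=F[Y,Y^{-1}]$ be a PPV-ring. Put*
$$Z=(Y\otimes1)^{-1}(1\otimes Y),\qquad H=K[Z,Z^{-1}]\subseteq R\otimes_FR.$$
*Then $r\otimes h\mapsto(r\otimes1)h$ is an ID-isomorphism $R\otimes_KH\to R\otimes_FR$, and $H=C_{R\otimes_FR}$. Moreover $H$ is a Hopf algebra satisfying (1), and $\mathrm{Gal}(R/F)\cong\operatorname{Spec}H$.*

*Proof.* Both $Y\otimes1$ and $1\otimes Y$ solve $\theta(X)=(\sum A_kT^k)X$, so $Z$ is constant. The map is therefore an ID-homomorphism, and it is injective by Lemma 1. It is surjective because $1\otimes Y=(Y\otimes1)Z$.

For any $K$-algebra $B$, the constants of $R\otimes_KB$ are $B$, as one sees by expanding in a basis of $B$. This gives $H=C_{R\otimes_FR}$. It also gives the last of the following natural bijections between sets of algebra homomorphisms:
$$\operatorname{End}^{\rm ID}_{F\otimes B}(R\otimes_KB)=\operatorname{Hom}^{\rm ID}_F(R,R\otimes_KB)=\operatorname{Hom}^{\rm ID}_R(R\otimes_FR,R\otimes_KB)=\operatorname{Hom}_K(H,B).$$
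The endomorphism attached to $g\colon H\to B$ sends $Y$ to $Yg(Z)$. So composition corresponds to multiplication of the matrices $g(Z)$. The flip $\tau(a\otimes b)=b\otimes a$ sends $Z$ to $Z^{-1}$, so $g\circ\tau$ gives the inverse endomorphism.

Hence $H$ represents $\mathrm{Gal}(R/F)$, and the entries $c_{ij}$ of $Z$ satisfy $\Delta c_{ij}=\sum_kc_{ik}\otimes c_{kj}$. Since $Z_{13}=Z_{12}Z_{23}$, identity (1) holds for these entries. It then holds on $H$, because both sides are algebra homomorphisms in $h$. ∎

We also use the following fact, valid in any nonzero $F$-algebra:
$$1\otimes r=s\otimes1\ \Longrightarrow\ r\in F.\tag{2}$$
To see it, apply $\lambda\otimes\mathrm{id}$, where $\lambda$ is an $F$-linear form with $\lambda(1)=1$.

## 3. Proof of the Theorem

**Proposition 3.** *Let $L/F$ be an algebraic extension of ID-fields with $C_L=K$, and let $H$ be a finite-dimensional Hopf subalgebra of $C_{L\otimes_FL}$. Then some intermediate field of $L/F$ is a PPV-ring over $F$ with Galois group scheme $\operatorname{Spec}H$.*

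*Proof.* **The cocycle.** Choose a basis $h_1,\dots,h_n$ of $H$, write $\Delta h_j=\sum_ih_i\otimes c_{ij}$, and put $Z=(c_{ij})$. This is the matrix of the regular representation, so $Z\in\mathrm{GL}_n(H)$ and $\Delta c_{ij}=\sum_kc_{ik}\otimes c_{kj}$. Its entries span $H$, since $h_j=\sum_i\varepsilon(h_i)c_{ij}$, where $\varepsilon$ is the counit. By (1),
$$Z_{13}=Z_{12}Z_{23}.\tag{3}$$
Multiplying the three tensor factors together gives $\mu(Z)=\mu(Z)^2$. As $\mu(Z)$ is invertible, $\mu(Z)=1$.

**The fundamental matrix.** Write $Z$ as a finite sum $\sum_sb_s\otimes M_s$, with $M_s\in M_n(L)$ and with the $b_s\in L$ linearly independent over $F$. Then (3) reads
$$\sum_sb_s\otimes(1\otimes M_s)=\sum_sb_s\otimes\bigl((M_s\otimes1)Z\bigr).$$
So every row $y$ of every $M_s$ satisfies $1\otimes y=(y\otimes1)Z$. These rows span $L^n$ over $L$, because $\sum_sb_sM_s=\mu(Z)=1$. Choose $n$ linearly independent ones. They form a matrix $Y\in\mathrm{GL}_n(L)$ with
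$$1\otimes Y=(Y\otimes1)Z.\tag{4}$$

**The equation.** Define $A_k\in M_n(L)$ by $\theta^{(k)}(Y)=A_kY$. Since $Z$ is constant, applying $\theta^{(k)}$ to (4) gives
$$(1\otimes A_k)(1\otimes Y)=(A_k\otimes1)(Y\otimes1)Z=(A_k\otimes1)(1\otimes Y).$$
Hence $1\otimes A_k=A_k\otimes1$, and $A_k\in M_n(F)$ by (2).

Thus $R=F[Y]$ is an ID-subring of $L$ with constants $K$. It is a field because $L/F$ is algebraic. So it is ID-simple and contains the entries of $Y^{-1}$, and it is a PPV-ring. By (4) and Lemma 2, its Galois group scheme is $\operatorname{Spec}K[Z,Z^{-1}]=\operatorname{Spec}H$. The two comultiplications agree, since they agree on the entries of $Z$. ∎

**Proof of the Theorem.** Let $G$ be infinitesimal of height $\le\ell$.

If $G$ is a factor group of $\operatorname{Spec}\tilde C_\ell$, apply Proposition 3 with $L=F_{[\ell]}$ and with $H$ the image of $K[G]$ in $\tilde C_\ell$. This realises $G$.

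Conversely, let $G\cong\mathrm{Gal}(R/F)$, and let $H\cong K[G]$ be as in Lemma 2. The height condition gives $h^q\in K$ for all $h\in H$. For $r\in R$, Lemma 2 lets us write $1\otimes r=\sum_i(r_i\otimes1)h_i$ with $h_i\in H$. Then $1\otimes r^q\in R\otimes1$, so $r^q\in F$ by (2).

The identity $\theta(r^q)=\theta(r)^q$ now shows that $r^q\in F_\ell$, and that
$$\iota\colon R\to F_{[\ell]},\qquad r\mapsto(r^q)^{1/q},$$
is an ID-homomorphism over $F$. It is injective because $R$ is ID-simple. So $\iota\otimes\iota$ identifies $H$ with a Hopf subalgebra of $C_{F_{[\ell]}\otimes_FF_{[\ell]}}$, which lies in $\tilde C_\ell$ by definition. ∎

## 4. Proof of the Corollary

As in [M2], we find a fundamental matrix over $E_\ell$ and take $q$-th roots of its entries. This is a case of Frobenius descent. We prove it by selecting rows again, with a differential operator in the role of the trace.

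The case $\ell=0$ is trivial, so let $\ell\ge1$. Write $E=F(Y)$ with $Y\in\mathrm{GL}_n(E)$, $\theta^{(k)}(Y)=A_kY$ and $A_k\in M_n(F)$.

**Step 1: $F_{[\ell]}=F$.** If $f\in F_\ell\subseteq F_1=F^p$, write $f=g^p$ with $g\in F$. The identity $\theta(f)=\theta(g)^p$ gives $g\in F_{\ell-1}$. By induction $F_\ell=F^q$.

**Step 2: the maps $\theta^{(j)}|_F$, $j\in I$, are linearly independent over $F$.** Let $\Lambda=F[[T]]/(T_1^q,\dots,T_m^q)$, with maximal ideal $\mathfrak m$. The $F$-span $U$ of the image of $\theta(F)$ in $\Lambda$ is an $F$-subalgebra. It contains the elements $\theta(f)-f$, which span $\mathfrak m/\mathfrak m^2$ by non-degeneracy. Since $\mathfrak m$ is nilpotent, $U=\Lambda$. A linear relation among the $\theta^{(j)}|_F$ is a linear form on $\Lambda$ vanishing on $U$, so it is zero.

**Step 3: we may assume $Y\in\mathrm{GL}_n(E_\ell)$.** Put $w=(q-1,\dots,q-1)$ and $\partial=\theta^{(w)}\colon E\to E$. The map $\partial$ is $E_\ell$-linear by the Leibniz rule. It takes values in $E_\ell$, because $\binom{w+j}{j}\equiv0\pmod p$ for $0\ne j\in I$. For $f\in F$ we have
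$$\partial(fY)=D_fY,\qquad D_f=\sum_{j\in I}\theta^{(j)}(f)A_{w-j}\in M_n(F).$$
If a column $v\in F^n$ is killed by every $D_f$, then Step 2 gives $v=A_0v=0$. So the rows of the matrices $D_f$ span $F^n$. Choose $n$ independent ones to form $D\in\mathrm{GL}_n(F)$. Then $DY$ has entries in $E_\ell$. It still generates $E$ and solves an equation over $F$, so we replace $Y$ by $DY$.

**Step 4: $E_\ell=F_\ell(Y)$.** Put $N=F_\ell(Y)\subseteq E_\ell$. Since $F$ is algebraic over $F_\ell$, the field $E=F(Y)$ is spanned by $F$ over $N$. As $\partial(F)\subseteq F_\ell$, it follows that $\partial(E)\subseteq N$. But $\partial(E)$ is an $E_\ell$-subspace of $E_\ell$, and it is nonzero by Step 2. Hence $E_\ell=\partial(E)=N$.

**Conclusion.** Let $W\in\mathrm{GL}_n(E_{[\ell]})$ be the entrywise $q$-th root of $Y$. By Steps 1 and 4,
$$E_{[\ell]}=F_{[\ell]}(W)=F(W)=E[W].$$
The entrywise $q$-th power of $\theta^{(k)}(W)W^{-1}$ is $\theta^{(qk)}(Y)Y^{-1}$, whose entries lie in $F\cap E_\ell=F_\ell=F^q$. So $\theta^{(k)}(W)W^{-1}\in M_n(F)$. The field $E_{[\ell]}$ has constants $K$, and is therefore a PPV-ring over $E$.

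By Lemma 2, the whole of $C_{E_{[\ell]}\otimes_EE_{[\ell]}}$ is a Hopf subalgebra, with spectrum $\mathrm{Gal}(E_{[\ell]}/E)$. The Theorem, applied to $E$, gives the last assertion. ∎

## 5. An example with $F_{[1]}/F$ infinite

Give $\mathbb F_p((t))$ the iterative derivation $f(t)\mapsto f(t+T)$, whose constants are $\mathbb F_p$. There are uncountably many additive series $\sum_ka_kt^{p^k}$. So we can choose additive series $u_1,u_2,\dots$ that are algebraically independent over $\mathbb F_p(t)$. They satisfy $\theta(u_i)=u_i+u_i(T)$.

Then $F=\mathbb F_p(t,u_1^p,u_2^p,\dots)$ is a non-degenerate ID-field with perfect constants, and $F_{[1]}$ contains every $u_i$. Thus $F_{[1]}/F$ is algebraic of infinite degree. PPV-extensions are finitely generated, so $F_{[1]}$ lies in no PPV-extension of $F$, even after a finite extension of constants. The auxiliary extension in step 1 of §1.3 therefore does not exist here, while the proof in §3 applies unchanged.

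## Appendix. The objects in the statement are well defined

**The field $F_{[\ell]}$.** The set $F_\ell$ is the subfield on which $\theta\equiv\mathrm{id}$ modulo $(T_1^q,\dots,T_m^q)$. It is stable under the $\theta^{(k)}$, because these commute. For $j\in I$, Lucas' congruence gives $\theta^{(qk+j)}=\theta^{(qk)}\theta^{(j)}$. Hence $\theta(F_\ell)\subseteq F_\ell[[T_1^q,\dots,T_m^q]]$.

So $\theta^{(k)}(x)=\theta^{(qk)}(x^q)^{1/q}$ defines a ring homomorphism $F_{[\ell]}\to F_{[\ell]}[[T]]$. It is iterative because $\binom{qi+qj}{qi}\equiv\binom{i+j}{i}\pmod p$. The identity $\theta(f^q)=\theta(f)^q$ shows that $F$ is an ID-subfield. The field of constants is $K^{1/q}$, which is $K$ when $K$ is perfect.

**The largest Hopf subalgebra.** Put $C=C_{L\otimes_FL}$. By Lemma 1, the map $L\otimes_KC\to L\otimes_FL$ is injective. Applying $L\otimes_F-$ and restricting shows that $c\otimes d\mapsto c_{12}d_{23}$ is injective on $C\otimes_KC$. So (1) determines $\Delta$.

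We have $\mu(C)\subseteq C_L=K$. Applying $a\otimes b\otimes c\mapsto ab\otimes c$ and $a\otimes b\otimes c\mapsto ac\otimes b$ to (1) gives
$$h=\sum\mu(h')h'',\qquad \mu(h)=\sum h'\tau(h'').$$
Hence every Hopf subalgebra has counit $\mu$ and antipode the flip $\tau$.

The algebra $\tilde C$ generated by all Hopf subalgebras is therefore $\tau$-stable, and (1) defines an algebra homomorphism $\Delta\colon\tilde C\to\tilde C\otimes_K\tilde C$. The Hopf algebra axioms hold on generators, hence on $\tilde C$. So $\tilde C$ is the largest Hopf subalgebra.
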